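# Predicting Patterns in Lateral Inhibition Systems is PSPACE-Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the pattern formed by a network of identical cells can be predicted from its contact graph. We fix any cell model whose homogeneous steady state loses stability in a nondegenerate supercritical bifurcation, such as the standard Delta–Notch model. For unweighted regular graphs of fixed degree, we prove that it is PSPACE-hard to decide whether small perturbations of the homogeneous state grow into a permanent pattern or stay exponentially small forever. For weighted graphs, predicting the final fate of a cell is PSPACE-complete, even when that fate is insensitive to persistent disturbances of fixed size. The proofs use equitable partitions and an amplitude equation to encode a computation in the graph.

## I. Introduction

Identical cells can acquire different fates by signaling to their neighbors. The signal may diffuse, as in Turing's theory [1], or act through direct contact, as in the lateral inhibition mediated by Delta and Notch [2]. In both cases one would like to start from the reactions in a single cell and the list of contacts, and to say which pattern the tissue will form.

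Arcak [3] related the instability of the homogeneous state to the smallest eigenvalue of the contact graph. Rufino Ferreira and Arcak [4] used equitable partitions to obtain existence and stability conditions for patterns, and their method has since been applied to layered tissues [5]. These conditions can be checked in large networks, but they do not tell which pattern is reached. Linear instability alone need not produce a lasting pattern [6]. The reachable patterns have been characterized for a Boolean version of the Delta–Notch model [7].

In this paper, we show that no efficient prediction method exists for the differential equations, unless P = PSPACE. The cell is fixed in advance and has only to satisfy a local bifurcation condition. In our first theorem, the input is an unweighted graph of fixed degree, and the initial condition is a generic small perturbation of the homogeneous state. In the second, we allow weights, and the outcome is robust to disturbances whose size does not depend on the network. For Delta–Notch, hardness sets in exactly at the gain where checkerboard patterns appear in [3], [4].

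The main obstacle is that contacts are undirected. For the simplest cells the network descends an energy function, and on a graph of bounded degree the available energy is only linear in the number of cells. We construct graphs that spend this energy in exponentially many small steps, and then amplify the last step to a contrast of fixed size.

The closest earlier result is due to Šíma and Orponen [8], who simulated polynomial-space machines with symmetric continuous-time Hopfield networks. They use a particular piecewise linear unit, signed weights with an exponential range, and a prepared initial state. We borrow their idea of driving a light subnetwork with a heavy clock. Unweighted symmetric threshold networks have polynomial transients under parallel or sequential updates [9], although prediction is PSPACE-complete when a block-sequential schedule is supplied [10]. Reaction–diffusion equations are computationally universal when the reaction law may be designed [11]. We also use the three-phase logic of the parametron [12], and the technique of contracting maps that cover an interval [13].

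Section II describes the model, and Section III states the main results. In Section IV, we derive the amplitude equation. Section V treats weighted graphs, and Sections VI and VII treat unweighted graphs.

## II. Network Model

Let $\mathcal G$ be a connected undirected graph on $N$ cells, without loops, with weights $w_{ij}=w_{ji}\ge0$. As in [4], put $d_i=\sum_jw_{ij}$ and $p_{ij}=w_{ij}/d_i$. The cells obey
$$\dot x_i=F\Big(x_i,\sum_jp_{ij}x_j\Big)+e_i(t),\qquad x_i\in\mathbb R^n,\tag{1}$$
where the disturbances $e_i$ are zero unless stated otherwise. This covers the models of [3], [4] whose outputs are among the state coordinates, with any number of signals. It also covers reaction–diffusion systems, for which $F(x,v)=f(x)+D(v-x)$.

We translate the homogeneous steady state to the origin and assume that $F$ is $C^4$ there. With $z=(x,v)$ and symmetric multilinear maps $F_2,F_3$, write
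$$F(z)=Ax+Bv+F_2(z,z)+F_3(z,z,z)+O(|z|^4).$$
An eigenvector of $P$ with eigenvalue $\lambda$ gives a linear mode governed by $A_\lambda=A+\lambda B$.

**Assumption 2.1.**

1. $A_0$ and $A_1$ are Hurwitz.
2. For some $\lambda_c\in(-1,1)$, the matrix $A_{\lambda_c}$ has a simple zero eigenvalue, and its other eigenvalues have negative real parts. Its right and left null vectors, normalized by $\ell^Tr=1$, satisfy $b:=\ell^TBr\ne0$.
3. With $\hat r=(r,\lambda_cr)$ and $r_2=-A_1^{-1}F_2(\hat r,\hat r)$,
$$c:=-\ell^T\big[F_3(\hat r,\hat r,\hat r)+2F_2(\hat r,(r_2,r_2))\big]>0.$$

To interpret these conditions, consider two equal classes of cells whose quotient matrix has eigenvalues $1$ and $\lambda$. Their contrast obeys $\dot\xi=b(\lambda-\lambda_c)\xi-c\xi^3+\cdots$, so the assumption describes a supercritical pitchfork. We also put $q:=\ell^TF_2(\hat r,\hat r)$. The sign of $\ell^Tx_i$ is the *fate* of cell $i$.

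*Example 1: The Delta–Notch Model.* In its original coordinates, the model of [2] is
$$\dot n_i=\frac{u_i^{k_1}}{a_1+u_i^{k_1}}-n_i,\qquad \dot y_i=a_3\Big(\frac1{1+a_2n_i^{k_2}}-y_i\Big),\qquad u=Py,$$
with $a_1,a_2,a_3>0$ and $k_1,k_2\ge1$. Let $T$ be the static map from $u_i$ to $y_i$, let $u^*$ be its fixed point, and let $g=|T'(u^*)|$. We claim that Assumption 2.1 holds whenever $g>1$.

The characteristic polynomial of $A_\lambda$ is $(z+1)(z+a_3)+a_3g\lambda$. This gives parts 1 and 2, with $\lambda_c=-1/g$ and $b<0$. If the two classes above have steady inputs $\bar u\pm d$, a Taylor expansion at $u^*$ gives
$$\lambda-\lambda_c=-\frac{\Theta d^2}{6g^2}+o(d^2),\qquad \Theta=T'''+\frac{3(T'')^2}{1+g}.$$
Thus $c$ has the sign of $\Theta$. The map $T$ is a composition of Möbius maps and powers, and $g>1$ forces $k_1k_2>1$. Its Schwarzian derivative is therefore negative, that is, $T'''>-3(T'')^2/(2g)$. Since $2g>1+g$, we obtain $\Theta>0$.

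The equation $F(x,\lambda_cx)=0$ reduces to $u-u^*=\lambda_c(T(u)-u^*)$, so $q\neq0$ exactly when $T''(u^*)\ne0$. This derivative has the sign of
$$1+k_1n^*+k_1k_2(1-n^*)(1-2u^*).$$
For the usual values $a_1=0.01$, $a_2=100$, $k_1=k_2=2$, we have $u^*\approx0.074$ and $g\approx2.4$. Hence $q\ne0$.

*Example 2: First-Order Cells.* For $\dot y_i=-y_i+T(u_i)$ with $T'(u^*)=-g<-1$, a direct computation gives $c=\Theta/(6g^3)$ and $q=T''(u^*)/(2g^2)$. The assumption thus holds for every decreasing logistic function with $g>1$. On an unweighted regular graph, this is a Hopfield network whose nonzero weights are all equal.

## III. Complexity of Predicting Patterns

In the first theorem, we assume that the Taylor coefficients of $F$ up to order three can be approximated in time polynomial in the number of digits. This holds in Example 1 with rational parameters.

**Theorem 3.1.** Fix a cell that satisfies Assumption 2.1 and has $q\ne0$. There are an integer $d_*$ and constants $\delta,\theta>0$ for which it is PSPACE-hard to distinguish the following two kinds of connected, unweighted, $d_*$-regular graphs. For every $\Xi\in\mathbb R^{Nn}$ outside a hyperplane and every sufficiently small $\epsilon>0$, the solution of (1) with initial state $\epsilon\Xi$ satisfies:

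- **(P)** there are adjacent cells $i,j$ with $\ell^Tx_i(t)\ge\delta$ and $\ell^Tx_j(t)\le-\delta$ for all large $t$; or
- **(H)** $|x_i(t)|\le2^{-N^\theta}$ for all $i$ and all $t\ge0$.

In particular, let $\Xi$ be random with any density. As $\epsilon\to0$, the probability of a pattern with contrast $\delta$ tends to one in the first case and to zero in the second. Unless NP = PSPACE, no class of efficiently verifiable certificates, such as partitions or Lyapunov functions, can establish the correct case for all these graphs.

For the second theorem, fix a small closed ball $\mathcal X$ about the origin, a finite set $\mathcal S\subset\mathcal X$, and $\delta,\eta>0$. The input to the *robust fate problem* is a graph with integer weights, written in binary, and a nominal initial state in $\mathcal S$ for each cell. A solution is *admissible* if every cell starts within $\eta$ of its nominal state and $|e_i(t)|\le\eta$ for all $i,t$. It is promised that admissible solutions keep every cell in $\mathcal X$. It is also promised that either all of them have $\ell^Tx_1\ge\delta$ for large $t$, or all have $\ell^Tx_1\le-\delta$ for large $t$. The task is to decide which.

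**Theorem 3.2.** For every cell that satisfies Assumption 2.1, there are $\delta,\eta>0$ and a set $\mathcal S$ of four states for which the robust fate problem is PSPACE-complete.

For Delta–Notch, the range of these results is sharp.

**Corollary 3.3.** Consider Example 1. If $|T'(u^*)|<1$, every nonnegative solution on every graph converges to the homogeneous state. If $|T'(u^*)|>1$, Theorem 3.2 applies, and so does Theorem 3.1 when the parameters are rational and $T''(u^*)\neq0$.

*Proof.* Only the first claim remains. The map $\varphi=T\circ T$ has nonpositive Schwarzian derivative, so $(\varphi')^{-1/2}$ is convex. A two-cycle of $T$ would give points on both sides of $u^*$ with $\varphi'=1>\varphi'(u^*)$, which contradicts convexity. Hence $\varphi(u)<u$ for $u>u^*$.

Let $\underline y=\min_i\liminf y_i$ and $\overline y=\max_i\limsup y_i$. The equations give $\overline y\le T(\underline y)$ and $\underline y\ge T(\overline y)$. Thus $\overline y\le\varphi(\overline y)$, and $\overline y\le u^*\le\underline y$. ∎

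Theorem 3.1 uses exponentially weak instabilities, and Theorem 3.2 uses an exponential range of weights. In general, one of these features is necessary.

**Proposition 3.4.** For the cell of Example 2, with $T$ computable in polynomial time, the robust fate problem can be solved in time polynomial in $\sum_id_i$ and $1/\eta$.

*Proof.* Let $f$ denote the vector field of the network. The function
$$\mathcal V(y)=\sum_id_i\Big(\tfrac12y_i(Py)_i-\int_{u^*}^{y_i}T^{-1}\Big)$$
has range $O(\sum d_i)$ on $\mathcal X^N$, and $\nabla\mathcal V\cdot f\le-C^{-1}\sum_id_if_i^2$. An Euler polygon with step $\eta/C$, rounded to inverse polynomial accuracy, is admissible. Each step lowers $\mathcal V$ by a constant times $\eta^3$ while $\max|f_i|>\eta/2$. After polynomially many steps we find a point with $\max|f_i|\le\eta$. Remaining there forever is admissible, so this point reveals the answer. ∎

Both theorems are proved by reduction from the following problem. A Boolean network has $s$ variables $\sigma_i\in\{-1,1\}$, a given initial state, and the NAND update rule
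$$\sigma_i(t+1)=\operatorname{sgn}\big(1-\sigma_{i'}(t)-\sigma_{i''}(t)\big),\tag{2}$$
where $i',i''$ are the two inputs of $i$. It is *accepting* if $\sigma_1(t)=1$ for some $t$, and then this happens for some $t\le2^s$.

Deciding acceptance is PSPACE-complete. To see this, write one step of a polynomial-space machine as a layered NAND circuit, identify the last layer with the first, and initialize each layer with its values during the first step.

Below, $C$ and the constants in $O(\cdot)$ depend only on $F$. The letter $K$ denotes a quantity bounded by $2^{\operatorname{poly}(s)}$. Both may change from line to line. Powers of vectors are taken entrywise, and norms are maximum norms unless stated otherwise.

## IV. Reduction to an Amplitude Equation

We need a form of the center manifold expansion that is uniform in $N$. We estimate the error in the differential equation, since the difference between two solutions cannot be controlled over exponentially long times.

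Let $P=P_0+\mathcal E$, and suppose that $\Phi\in\mathbb R^{N\times m}$ and $\Psi\in\mathbb R^{m\times N}$ satisfy
$$\Psi\Phi=I,\qquad P_0\Phi=\lambda_c\Phi,\qquad\Psi P_0=\lambda_c\Psi.$$
Put $L_0=I\otimes A+P_0\otimes B$ and $\Pi=\Phi\Psi\otimes r\ell^T$, so that $L_0\Pi=\Pi L_0=0$. Suppose that
$$\|P_0\|,\|\Phi\|,\|\Psi\|\le C,\qquad\|e^{tL_0}(I-\Pi)\|\le Ce^{-t/C},\qquad\|\mathcal E\|\le\rho.\tag{3}$$
Write the state of the network as $X=\Phi\xi\otimes r+Y$ with $\Pi Y=0$, and let $R(t)=\max_{t'\le t}|\xi(t')|$. Define
$$Y_2(\xi)=-L_0^{-1}(I-\Pi)\big[(\Phi\xi)^2\otimes F_2(\hat r,\hat r)\big],$$
where the inverse is taken on $\ker\Pi$. Let $\mathcal C(\xi)$ be the image under $\Psi$ of the vector with entries
$$(\Phi\xi)_i^3\,\ell^TF_3(\hat r,\hat r,\hat r)+2(\Phi\xi)_i\,\ell^TF_2\big(\hat r,(Y_{2,i},(P_0Y_2)_i)\big).$$

**Lemma 4.1.** Suppose that $R(0)>0$, that the disturbance is $O(\rho^2R+R^4)$, and that $Y-Y_2(\xi)=O(\rho R+R^3)$ initially. As long as $\rho$ and $R$ are below a small constant, the last estimate persists, and
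$$\dot\xi=b\,\Psi\mathcal E\Phi\xi+q\,\Psi(\Phi\xi)^2+\mathcal C(\xi)+O(\rho^2R+\rho R^2+R^4).\tag{4}$$

*Proof.* While $|Y|\le R$, both $\dot\xi$ and $\dot Y-L_0Y$ are $O(\rho R+R^2)$. Since $R$ is nondecreasing, variation of constants gives $Y=O(\rho R+R^2)$. The inequality $|Y|\le R$ therefore persists.

It follows that $\frac d{dt}Y_2(\xi)=O(\rho R^2+R^3)$, and the definition of $Y_2$ gives
$$\tfrac d{dt}(Y-Y_2)=L_0(Y-Y_2)+O(\rho R+R^3).$$
A second variation of constants proves the estimate on $Y-Y_2$. We obtain (4) by substituting it in the Taylor expansion of (1) and applying $\Psi\otimes\ell^T$. ∎

## V. Graphs with Weights

We first simulate (2) with a system
$$\dot u=Ju-u^3,\tag{5}$$
where $\|J\|\le C$ and every equation may have an error of fixed size. We then make $J$ symmetrizable and realize it with cells.

### A. Gates and Relays

Let $\vartheta=10^{-3}$. A *signal* is a coordinate that stays in $[-1-\vartheta,1+\vartheta]$. It is *true* when it is at least $1-\vartheta$, and *false* when it is at most $-1+\vartheta$. A coordinate with $\dot u=u-u^3$, started at $1$, supplies constant terms. All statements in this subsection remain valid under errors smaller than an absolute constant.

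A *gate* with input $v$ is a chain
$$\dot u_1=v-u_1^3,\qquad\dot u_{j+1}=u_j-u_{j+1}^3$$
of a large fixed length. Iterated cube roots converge to $\pm1$, so by scalar comparison the last coordinate is a signal if $|v|\le4$. If $v\ge1/2$ on a time interval, this signal exceeds $1-\vartheta/2$ after a bounded time and until the interval ends. The symmetric statement holds for $v\le-1/2$.

Taking $v=\pm s_1\pm s_2-1$, for signals $s_1,s_2$, gives conjunctions with optional negations. One false argument keeps a conjunction false, whatever the other does. A settled chain of $D$ gates is a *delay line*. Its output follows a new input within time $CD$. Since velocities are bounded, it keeps its old value for a time at least $D/C$.

A *relay* of length $D$ has two input signals, an enable $\mathsf{en}$ and a trigger $\mathsf{tr}$. Its equations are
$$\dot u_j=3u_j-u_j^3+0.1(u_{j-1}+u_{j+1})+2.4\,\mathsf{en}-0.3,\qquad1\le j\le D,\tag{6}$$
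with $u_0=2\,\mathsf{tr}$ and $u_{D+1}=-2$. Its output is that of a gate with input $u_D-1$. The relay is *idle* if all $u_j\le-1$, and it *fires* when $u_D$ reaches $0$.

**Lemma 5.1.** The box $|u_j|\le2.2$ is forward invariant, and the following hold in it.

1. If $\mathsf{en}$ is false, the relay becomes idle and its output false within a bounded time.
2. An idle relay stays idle while at least one input is false. It cannot fire within time $D/C$ of being idle, and a false output stays false until it fires.
3. If both inputs are true for a time $CD$, it fires.
4. While $\mathsf{en}$ is true, the output becomes true within a bounded time of firing and then stays true.

*Proof.* Invariance follows by evaluating (6) at $u_j=\pm2.2$.

If $\mathsf{en}$ is false, then $\dot u_j\le-0.25$ for $u_j\ge-2$. This proves part 1.

If $u_j=-1$ and $u_{j-1}+u_{j+1}\le-1.1$, then $\dot u_j<-0.007$ for any $\mathsf{en}$. Hence a false trigger preserves the idle state, as does a false enable. Moreover, the coordinates after $j$ stay at most $-1$ until $u_j$ has risen to $-0.1$. Each such rise takes a time bounded below, which proves part 2.

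Now let $\mathsf{en}$ be true. If $u_{j-1}\ge1.9$, then $\dot u_j\ge0.06$ for $u_j\le2$, and part 3 follows by induction on $j$. Finally, $\dot u_D\ge0.4$ for $0\le u_D\le1.9$, whatever its neighbors do. This proves part 4. ∎

### B. Simulation of the Boolean Network

We use *control relays* $\mathsf A_i,\mathsf B_i$ for $i\le s$ and $\mathsf C_1,\dots,\mathsf C_8$, and *data relays* $\mathsf X_i,\mathsf Y_i$ for $i\le s$ and $\mathsf Z$. The same letters denote their outputs. Gates compute
$$\mathsf r_i=\mathsf A_i\wedge\neg\mathsf B_i,\qquad\mathsf{run}=\bigwedge_i\neg\mathsf r_i,\qquad\pi_k=\mathsf{run}\wedge\mathsf C_{2k-1}\wedge\neg\mathsf C_{2k}\quad(1\le k\le4),$$
and the following inputs.

| Relay | Enable | Trigger |
|---|---|---|
| $\mathsf A_i$ | $\bigwedge_{j>i}\neg\mathsf r_j$ | $\mathsf C_8\wedge\bigwedge_{j<i}\mathsf B_j$ |
| $\mathsf B_i$ | $\bigwedge_{j>i}\neg\mathsf r_j$ | $\mathsf A_i$ |
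| $\mathsf C_k$ | $\mathsf{run}$, through a delay line | $\mathsf C_{k-1}$ (true for $k=1$) |
| $\mathsf Y_i$ | $\neg\pi_1$ | $\pi_2\wedge\neg(\mathsf X_{i'}\wedge\mathsf X_{i''})$ |
| $\mathsf X_i$ | $\neg\pi_3$ | $\pi_4\wedge\mathsf Y_i$ |
| $\mathsf Z$ | true | $\mathsf X_1$ |

Let $\tau=O(s)$ bound the settling time of this logic, including the bounded times in Lemma 5.1. Give the delay line length $D_1$, the data relays length $D_2$, and the control relays length $D_3$. Each of $\tau,D_1,D_2,D_3$ is to exceed its predecessor by at least a large constant factor.

Initially, all coordinates of $\mathsf X_i$ equal $2\sigma_i(0)$, and those of the other relays equal $-2$. The gate coordinates equal $\pm1$, according to their logical values.

**Lemma 5.2.** The output $\mathsf Z$ is eventually true if (2) is accepting, and is always false otherwise.

*Proof.* We show by induction that cycle $t$ begins in the following state. The relays $\mathsf X_i$ store $\sigma(t)$, both $\mathsf A_i$ and $\mathsf B_i$ store the $i$th binary digit of $t$, and the $\mathsf C_k$ are idle. Here a relay stores "false" by being idle.

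The $\mathsf C_k$ fire in order. By Lemma 5.1, the pulses $\pi_1,\dots,\pi_4$ and the gaps between them each last at least $D_3/C$. This is longer than the response time of a data relay. The four pulses therefore clear $\mathsf Y$, write $\sigma(t+1)$ into it, clear $\mathsf X$, and copy $\mathsf Y$ to $\mathsf X$.

Let $i$ be the position of the lowest zero digit of $t$. When $\mathsf C_8$ becomes true, $\mathsf A_i$ is the only idle control relay that is triggered. After it fires, $\mathsf r_i$ resets $\mathsf A_j,\mathsf B_j$ for $j<i$, and all the $\mathsf C_k$. The delay line keeps the outputs $\mathsf C_k$ true until $\mathsf{run}$ has been false for a time $\tau$. Thus the pulses stay false during this reset. The higher relays are protected because $\mathsf B_i$ is false.

The reset is complete within time $CD_1$, before $\mathsf B_i$ can fire. When $\mathsf B_i$ fires, $\mathsf C_8$ is already false, so no $\mathsf A_j$ is triggered. The enables are restored, and cycle $t+1$ begins.

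The counter stops after $2^s$ cycles. If $\sigma_1(t)=1$ for some $t\le2^s$, then $\mathsf X_1$ is true long enough to fire $\mathsf Z$. Otherwise $\mathsf X_1$ is always false. ∎

### C. The Contact Graph

*Proof of Theorem 3.2.* We first modify $J$ so that $d_iJ_{ij}=d_jJ_{ji}$ for some $d_i>0$. Contract each chain (6) to one vertex and delete the trigger connections. By the table, the resulting directed graph is acyclic, apart from diagonal terms. Number its vertices $1,\dots,n_0$ so that all connections go forward.

Fix a small rational $\mu>0$ and give vertex $k$ the weight $\mu^{2k}$. If this vertex is a relay of length $D$, give its $j$th coordinate the weight $\mu^{2k}(1+\mu)^{j-D}$. For $j<D$, multiply the coefficient of $u_{j+1}$ in (6) by $1+\mu$. For every remaining connection from $j$ to $i$, add the reverse entry $J_{ji}=J_{ij}d_i/d_j$.

By summing geometric series, the reverse entries of forward connections total $O(\mu)$ in each row. The same is true of the trigger connections if $(1+\mu)^{1-D_2}\le\mu^{4n_0}$, because a trigger enters the lightest coordinate of a relay. Since $n_0$ does not depend on $D_2$ or $D_3$, polynomial lengths suffice. The whole modification is an error $O(\mu)$, which Lemma 5.2 tolerates.

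Next, put $M=\lambda_cI+\epsilon J/b$ for a small constant $\epsilon>0$. Let $E_{ij}=|M_{ij}|$ for $i\ne j$, and choose $E_{ii}$ so that the rows of $E$ sum to one. Replace coordinate $i$ by the $2p$ cells $(i,\chi,k)$, with $\chi=\pm1$ and $1\le k\le p$. For $k\ne k'$, join $(i,\chi,k)$ to $(j,\chi',k')$ with weight
$$\frac{d_i(E_{ij}+\chi\chi'M_{ij})}{2(p-1)}.$$
These weights are symmetric and nonnegative.

Let $P_0$ be the scaled adjacency matrix for $\epsilon=0$. It has identical diagonal blocks, with eigenvalues $1$, $\lambda_c$, $-1/(p-1)$ and $-\lambda_c/(p-1)$. Fix $p$ so large that $A_\lambda$ is Hurwitz for the last two. Let column $i$ of $\Phi$ equal $\chi$ on block $i$ and zero elsewhere, and let $\Psi=\Phi^T/(2p)$. Then (3) holds with $\rho=O(\epsilon)$, and
$$b\Psi\mathcal E\Phi=\epsilon J,\qquad\Psi(\Phi\xi)^2=0,\qquad\mathcal C(\xi)=-c\xi^3.$$

Set $\xi(t)=\sqrt{\epsilon/c}\,u(\epsilon t)$ and $\eta=\epsilon^2$. Take $\chi\xi_ir+\xi_i^2r_2$ as the nominal state of $(i,\chi,k)$. There are four such states, since $u_i(0)\in\{\pm1,\pm2\}$. By Lemma 4.1, every admissible solution satisfies (5) with error $O(\sqrt\epsilon)$ while $|u|\le3$. The bounds of Section V-A then keep it in this region forever.

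Choose cell 1 with $\chi=1$ in the block of the output $\mathsf Z$. Lemma 5.2 proves hardness with $\delta=\frac12\sqrt{\epsilon/c}$. To obtain integer weights, replace $\lambda_c$ and $1/b$ in $M$ by rationals within $\epsilon^2$, and clear denominators.

For membership in PSPACE, take an Euler polygon with a small fixed step, rounded to a fixed fine grid. It is admissible, and it is generated by a map on $2^{O(N)}$ states. After $2^{O(N)}$ steps it has entered its final cycle, on which the promise determines the sign of $\ell^Tx_1$. ∎

## VI. Computing with a Symmetric Amplitude Equation

An unweighted regular graph leads to a symmetric matrix $J$ in (5). In this section, we show that such an equation can still simulate (2), starting from an arbitrarily small state. Norms in this section are Euclidean.

### A. A Quartic Gradient Flow

**Lemma 6.1.** From (2), one can construct in polynomial time a polynomial $V$ of degree four, an affine function $y$, and a number $\eta_1\ge1/K$ with the following property. Every curve with $|v(0)|\le\eta_1$ and $|\dot v+\nabla V(v)|\le\eta_1$ satisfies $|v|\le K$ and $|y(v)|\le1.4$. If (2) is not accepting, then $|y(v)|\le0.7$ throughout. If it is accepting and the curve is defined for all $t\ge0$, then $y(v)\ge1.3$ on an interval of length one.

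*Proof.* Let $\nu$ be a small constant times $s^{-2}$, and let $\Omega=7(2^s+1)$. Choose $k_*=O(s)$ with $\Omega^22^{-k_*}\le\nu^2$, and put $\omega=10^{-k_*}$. We first describe a cascade that tolerates errors of size $\omega^2$ in its equations and initial values.

*The clock.* Take complex variables, all started at $1$, with
$$\dot z_0=\omega(1+\mathrm i2^{-k_*}\Omega-z_0),\qquad\dot z_k=z_{k-1}^2-z_k\quad(1\le k\le k_*).$$
Put $\psi=\Omega(1-e^{-\omega t})$ and $\bar z_k=(1+\mathrm i2^{-k_*}\psi)^{2^k}$. Then $|\bar z_k|\le2$ and $|\dot{\bar z}_k|\le2\Omega\omega$. The errors $\epsilon_k=\sup|z_k-\bar z_k|$ satisfy $\epsilon_0\le2\omega$ and $\epsilon_k\le5\epsilon_{k-1}+3\Omega\omega$. Hence, for all $t$,
$$z_{k_*}=e^{\mathrm i\psi}+O(\nu^2),\qquad0<\dot\psi\le\nu^2.$$

*The registers.* Take $g^0,g^1,g^2\in\mathbb R^s$, with $g^0(0)=\sigma(0)$ and $g^1(0)=g^2(0)=0$. Upper indices are read modulo three. Put
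$$W=\sum_i\big[g_i^1(1-g^0_{i'}-g^0_{i''})+g_i^2g_i^1+g_i^0g_i^2\big].$$
Each coordinate $g$ of register $j$ obeys
$$\dot g=\operatorname{Re}\big(z_{k_*}e^{-2\pi\mathrm ij/3}\big)g-g^3+\nu\,\partial W/\partial g.\tag{7}$$
Up to an error $O(\nu^2)$, the first coefficient is $h_j=\cos(\psi-2\pi j/3)$.

The inequality $|g|^2\le\max(h_j,0)+10^{-3}$ is invariant. Indeed, on its boundary the inward term $2|g|^2(h_j-|g|^2)$ is bounded away from zero, whereas $\dot h_j$ and the coupling are $O(s\nu)$. For the same reason, $|g|^2\ge h_j-10^{-3}$ is invariant while $h_j\ge0.09$. When all its coordinates satisfy this second inequality in that range of $h_j$, we say that register $j$ *holds* its vector of signs.

Consider the window of $\psi$ within $0.1$ of an upward zero crossing of $h_j$. It lasts at least $0.2/\nu^2$. In it, $h_{j-1}\ge0.811$ and $h_{j+1}\le-0.811$. Suppose that register $j-1$ holds a vector, so that its coordinates have moduli between $0.9$ and $1.001$. Register $j+1$ decays to $O(s\nu)$ in time $O(\log(1/\nu))$, and then contributes $O(s^2\nu)$ to $\partial W/\partial g$.

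The remaining part of $\partial W/\partial g$ has modulus at least $0.8$. Its sign is the NAND value for $j=1$, and the sign to be copied for $j=2,0$. Multiplying $g$ by this sign, we obtain
$$\dot g\ge g(h_j-|g|^2)+\nu/2.$$
Thus $g$ becomes positive in the first half of the window and stays positive. The final part of the window, where $h_j\ge0.09$, lasts at least $0.009/\nu^2$. During it, $|g|^2$ reaches $h_j-10^{-3}$.

Register $j$ now holds the correct vector, and continues to hold it through the window of register $j+1$. By induction, register $0$ holds $\sigma(t)$ when $\psi$ is near $2\pi t$, for every $t\le2^s$. Outside its holding periods, $h_0\le0.1$, so its coordinates have modulus at most $0.32$. The function $y=g^0_1+1/3$ therefore has the required bounds.

*The potential.* Regard the three registers as one block $z_{k_*+1}$. Every block obeys $\dot z_k=-\partial V_k/\partial z_k$, for a polynomial $V_k(z_{k-1},z_k)$ of degree at most four. For example, $V_k=\frac12|z_k-z_{k-1}^2|^2$ for $1\le k\le k_*$. Put
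$$V=\sum_k\varsigma^{2k}V_k,\qquad v_k=\varsigma^k(z_k-z_k^0),$$
where $z^0_k$ is the nominal initial value. The gradient flow of $V$ in the coordinates $v$ is
$$\dot z_k=-\partial V_k/\partial z_k-\varsigma^2\,\partial V_{k+1}/\partial z_k,$$
with no second term in the last block. Choose $\varsigma$, and then $\eta_1$, so small that the resulting errors are below $\omega^2$. Both can be taken at least $1/K$. ∎

### B. Realization of the Flow

**Lemma 6.2.** One can construct a symmetric $m\times m$ matrix $J$, a vector $f$, and $\eta_2\ge1/K$, with $m=\operatorname{poly}(s)$ and $\|J\|,|f|\le K$, that have the following properties. Their entries can be approximated in polynomial time. The largest eigenvalue of $J$ is at least $1/K$ and exceeds the others by at least $1/K$. Let $\mathbf e$ be its unit eigenvector, and suppose that
$$|\dot u-Ju+u^3|\le\eta_2\max_{t'\le t}|u(t')|,\qquad0<|u(0)|\le\eta_2,\qquad\Big|\frac{u(0)}{|u(0)|}\mp\mathbf e\Big|\le\eta_2\tag{8}$$
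for one choice of sign. Then $|u|\le2$ and $|f^Tu|\le2$. If (2) is not accepting, then $|f^Tu|\le0.8$ throughout. If it is accepting and (8) holds for all $t\ge0$, then $|f^Tu|\ge1.2$ on an interval of length one.

*Proof.* We place a small copy of the flow of Lemma 6.1 near each pole of an attracting sphere. For $x=(x_0,x')$, define the homogeneous quartic $\tilde V(x)=\alpha^2x_0^4V(x'/(\alpha x_0))$, and put
$$U(x)=\tfrac14|x|^4-\tfrac12|x|^2+\epsilon\big[\tilde V(x)+\tfrac12|x'|^2(1-|x|^2)\big].$$
We choose $\alpha$ small and then $\epsilon$ small, both at least $1/K$. In the next three paragraphs, $K$ does not depend on $\epsilon$.

*Dynamics of $U$.* Suppose that $|\dot x+\nabla U|\le\epsilon^2\max_{t'\le t}|x|$, and that $x(0)$ is small, with direction within $\epsilon^2$ of a pole $(\pm1,0)$. Write $x=\varrho\varphi$ with $|\varphi|=1$. Then
$$\dot\varrho=\varrho(1-\varrho^2)+O(K\epsilon)\max_{t'\le t}\varrho.$$
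So $\varrho$ increases until it is close to $1$ and then stays close to $1$. In particular, it is comparable to its running maximum. With $\nabla_S$ denoting the spherical gradient, it follows that
$$\dot\varphi=-\epsilon\varrho^2\nabla_S\tilde V-\tfrac\epsilon2(1-\varrho^2)\nabla_S|\varphi'|^2+O(\epsilon^2).$$

Until $\varrho=1/2$, we have $\int\varrho^2dt\le1$, and the second term contracts $|\varphi'|$ at rate at least $\epsilon/2$. Hence $|\varphi'|\le K\epsilon$ during this stage, however long it lasts. In the next $\epsilon^{-1/2}$ units of time, $\varphi$ moves by at most $K\epsilon^{1/2}$. From then on, $|1-\varrho^2|\le K\epsilon$.

In the coordinates $v=x'/(\alpha x_0)$, the spherical metric is $\alpha^2(I+O(\alpha^2|v|^2))$. On the sphere, $\tilde V=\alpha^2V(v)(1+\alpha^2|v|^2)^{-2}$. For small $\alpha$ and $\epsilon$, the curve $v$ therefore satisfies the hypotheses of Lemma 6.1 from this time on, in the time variable $\epsilon t$. The function $x_0\,y(v)$ is linear in $x$. It has the bounds required of $f^Tu$, because $|x_0|\le1.01$ always and $|x_0|\ge0.99$ in the last stage.

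*A sum of fourth powers.* We need a family of polynomially many vectors $l$ with
$$\sum_l(l^Tx)^2=|x|^2,\qquad\sum_l(l^Tx)^4=\tfrac43\mu|x|^4,\qquad1/K\le\mu\le1,\tag{9}$$
whose fourth powers span all quartic forms. This is a version of Hilbert's identity; compare [14].

Start with all vectors that have at most four nonzero entries, each in $\{\pm1,\pm2\}$. Every quartic monomial is a combination of their fourth powers with bounded coefficients, because no nonzero quartic in four variables vanishes on $\{0,\pm1,\pm2\}^4$. By symmetry, their squares sum to a multiple of $|x|^2$, and their fourth powers sum to a combination of $|x|^4$ and $\sum x_i^4$.

Now add the coordinate vectors and a four-wise independent family of sign vectors, which can be constructed in polynomial time [15]. The latter has second moment $|x|^2$ and fourth moment $3|x|^4-2\sum x_i^4$. Scaling these two families cancels the term $\sum x_i^4$. An overall scaling then gives (9).

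Let $U_4$ be the quartic part of $U$. By (9) and the spanning property,
$$4\mu U_4=\sum_l\tau_l(l^Tx)^4,\qquad\tau_l=\tfrac34+O(K\epsilon).$$
Choose angles with $\cos^4\vartheta_l+\sin^4\vartheta_l=\tau_l$, and let $\Lambda$ have the rows $l^T\cos\vartheta_l$ and $l^T\sin\vartheta_l$. Then
$$\Lambda^T\Lambda=I,\qquad\Lambda^T(\Lambda x)^3=\mu\nabla U_4(x).$$

*The matrix.* For a large $\Gamma$, put
$$J=\mu\Lambda\operatorname{diag}(1,1-\epsilon,\dots,1-\epsilon)\Lambda^T-\Gamma(I-\Lambda\Lambda^T).$$
The spectral claims are immediate. Under (8), and while $|u|\le2$, the component of $u$ orthogonal to the range of $\Lambda$ is $O(\eta_2+1/\Gamma)\max_{t'\le t}|u|$. Hence $x=\Lambda^Tu$ obeys
$$\dot x=-\mu\nabla U(x)+O(\eta_2+1/\Gamma)\max_{t'\le t}|x|.$$
Take $\eta_2+1/\Gamma$ much smaller than $\mu\epsilon^2$, and define $f$ by $f^Tu=x_0y(v)$. The analysis of $U$ applies in the time variable $\mu t$. It also keeps $|u|$ below $2$. ∎

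## VII. Graphs without Weights

We now realize the matrix of Lemma 6.2, together with two *detector* modes that amplify its output. Changing the signs of $r$ and $\ell$ if necessary, we assume that $q>0$.

The parameters are chosen in the following order:

1. a small rational $\beta>0$;
2. an integer $k\ge\beta^{-3}$ with $k\beta\in\mathbb Z$;
3. a large prime $p>6k$;
4. a large integer $H_0$;
5. a much larger integer $H$.

The first four depend only on $F$, and the constants $C$ do not depend on them. We now allow $K$ to depend on the first four parameters and to contain a fixed power of $H$. We write $o(1)$ for a quantity bounded by $K2^{-H}$. Every smallness requirement on such quantities is met by some $H=\operatorname{poly}(s)$.

### A. From a Matrix to an Equitable Partition

We will construct a symmetric matrix $M$ with entries in $\frac1k\mathbb Z$, whose indices we call *sites*. Its graph is connected and has degree at most four. All its entries are $O(\beta)$, except that $M_{vv}=\lambda_c+O(\beta)$ at certain sites called *roots*. Two other sites are *marked*.

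Give each site $v$ six *classes*. Let $\mathbf 1_v$ be their indicator vector, and let $\chi_v$ be supported on them, with values
$$(1,1,1,-1,-1,-1)\ \text{ at unmarked sites},\qquad(2,-1,-1,0,0,0)\ \text{ at marked sites}.$$
These vectors are orthonormal for $\langle x,y\rangle=\frac16x^Ty$. Moreover, $\langle\chi_v,\chi_v^2\rangle$ is $1$ at marked sites and $0$ elsewhere.

Put $E_{vw}=4|M_{vw}|$ for $v\ne w$, and choose $E_{vv}$ so that the rows of $E$ sum to one. Then
$$\overline P=\tfrac16\sum_{v,w}\big(E_{vw}\mathbf 1_v\mathbf 1_w^T+M_{vw}\chi_v\chi_w^T\big)\tag{10}$$
is symmetric and stochastic. It acts as $E$ on the span of the $\mathbf 1_v$, and as $M$ on the span of the $\chi_v$.

**Lemma 7.1.** There is a connected simple graph, regular of degree $d_*=6kp(p-1)$, with an equitable partition whose quotient matrix is $\overline P$. On vectors with mean zero in every class, its matrix $P$ has Euclidean norm at most $p^{-1/2}$.

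*Proof.* Make each class a copy of $\mathbb F_p^3$. Join $x$ in class $\alpha$ to $x'$ in class $\alpha'$ when
$$x_3\ne x_3'\quad\text{and}\quad x_1x_1'+x_2+x_2'\in\{1,\dots,6k\,\overline p_{\alpha\alpha'}\}.$$
Each cell of $\alpha$ has $d_*\overline p_{\alpha\alpha'}$ neighbors in $\alpha'$, so the partition is equitable.

For one prescribed value of $x_1x_1'+x_2+x_2'$, take the Fourier transform in the second coordinate. The averaging operator on $\mathbb F_p^2$ is then the mean at frequency zero, and $p^{-1/2}$ times a unitary map at the other frequencies. Averaging over $x_3'\ne x_3$ has norm $1/(p-1)$ on functions of mean zero. Thus the block $(\alpha,\alpha')$ of $P$ has norm at most $\overline p_{\alpha\alpha'}p^{-1/2}$ on such functions. Schur's test gives the claimed bound. The eigenvalue $1$ of $P$ is consequently simple, so the graph is connected. ∎

As in [4], split the state into its class averages and a transverse part $X^\perp$. Since $A$ is Hurwitz and $p$ is large, a quadratic Lyapunov function for $A$, summed over the cells, gives
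$$|X^\perp(t)|_2\le Ce^{-t/C}|X^\perp(0)|_2\tag{11}$$
while $|X|$ is below a small constant. Here we use that the nonlinear terms in the transverse equation are $O(|X|\,|X^\perp|_2)$. The class averages obey (1) with the matrix $\overline P$ and a disturbance $O(|X^\perp|_2)$.

### B. Tuning the Critical Modes

Take $m+2$ copies of the following rooted tree. A path of length $H$ leaves the root and ends in a complete binary tree with between $m+2$ and $2(m+2)$ leaves. Label $m+2$ leaves of tree $i$ as $(i,j)$. In each of the last two trees, mark the site at depth $H_0$.

Let $M^0$ have the entry $\beta\operatorname{sgn}\lambda_c$ on the edges of one tree, and zero diagonal away from the root. Solve $(M^0-\lambda_c)\phi^0=0$ away from the root, with the value $1$ at the root. The Neumann series shows that, at depth $d$,
$$\beta^d\le\phi^0\le(C\beta)^d.$$
Choose the diagonal entry at the root, which is $\lambda_c+O(\beta^2)$, so that the equation holds there too.

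This entry need not belong to $\frac1k\mathbb Z$. We produce it, and the weak couplings between trees, with auxiliary sites. Eliminating a site $w$ with diagonal entry $t$ from the equation $(M-\lambda_c)\phi=0$ adds $M_{vw}M_{wv'}/(\lambda_c-t)$ to the entry $(v,v')$. We call the entries that remain after elimination *effective*.

*Tails.* The map $t\mapsto\beta^2/(\lambda_c-t)$ sends $[-\beta,\beta]$ onto an interval of length at least $1/k$. Every real number can therefore be written as
$$t_0+\frac{\beta^2}{\lambda_c-t},\qquad t_0\in\tfrac1k\mathbb Z,\quad|t|\le\beta.$$
Repeating this with $t$ gives a continued fraction. It is realized by an attached path whose edges have the entry $\beta$. Since the map contracts by a factor at most $1/4$, a path of length $j$ gives any prescribed effective diagonal entry to accuracy $4^{-j}$. We use the same tail at all roots.

*Couplers.* To couple the leaves $v=(i,j)$ and $v'=(j,i)$, where $i\neq j$, add two sites. The first has entries $(\beta,\beta)$ toward $(v,v')$ and effective diagonal entry $t$. The second has entries $(\beta,-\beta)$ and diagonal entry $0$. The effective entry between the leaves is
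$$\frac{\beta^2}{\lambda_c-t}-\frac{\beta^2}{\lambda_c},$$
which can take any sufficiently small value. Tails at $v$ and $v'$ cancel the induced diagonal terms.

Let $\phi_i$ equal $\phi^0$ on tree $i$ and zero on the other trees. Extend it so that $(M-\lambda_c)\phi_i=0$ at all auxiliary sites. Multiply all $\phi_i$ by the common factor $1+O(\beta)$ that gives norm one on the union of a tree and its root tail. Let $a$ be the resulting value at the leaves, and $\kappa$ the value at depth $H_0$. Then $Ka^{1/2}=o(1)$, and $\log(1/a)$ is polynomial in $s$ and $H$. The number $\kappa$ lies between two positive constants, which are small when $H_0$ is large.

Put $q'=q\kappa^3$ and $\gamma=2a^{9/2}\sqrt{q'}\,c^{-1/4}$. Our target matrix is
$$\hat J=\begin{bmatrix}a^6J&a^6f&-a^6f\\a^6f^T&-\gamma&0\\-a^6f^T&0&-\gamma\end{bmatrix}.$$
We prescribe the effective matrix to be the direct sum of the copies of $M^0$, plus the entries $\hat J_{ij}/(ba^2)$ between $(i,j)$ and $(j,i)$. For $i=j$ this is a diagonal entry. Tails of polynomial length achieve the prescription to accuracy $a^7$. This defines $M$, and hence the graph, in polynomial time.

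Let $\Phi$ have the columns $\sum_v\phi_i(v)\chi_v$, and let $\Phi^*=\frac16\Phi^T$. The added entries are at most $Ka^{5/2}$. Distinct $\phi_i$ overlap only on couplers and their tails, where they are $O(a)$. Therefore
$$\|(\overline P-\lambda_c)\Phi\|\le Ka^{7/2},\qquad b\,\Phi^*(\overline P-\lambda_c)\Phi=\hat J+O(Ka^7),\qquad\Phi^*\Phi=I+O(Ka^2).\tag{12}$$

### C. The Amplitude Equation of the Graph

Put $\Psi=(\Phi^*\Phi)^{-1}\Phi^*$, $Q=\Phi\Psi$, and
$$P_0=\lambda_cQ+(I-Q)\overline P(I-Q).$$
Denote the last two coordinates of $\xi$ by $\zeta_+,\zeta_-$, and let $Z=\max|\zeta_\pm|$.

**Lemma 7.2.** Condition (3) holds for $\mathcal E=\overline P-P_0$, with $\rho=Ka^{7/2}$. Equation (4) takes the form
$$\dot\xi_i=(\hat J\xi)_i+q_i\xi_i^2-c'\xi_i^3+\mathcal R_i,\tag{13}$$
where $q_i=q'$ for the detectors and $q_i=0$ otherwise. The coefficient $c'=c+O(\beta)$ does not depend on $i$, and
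$$|\mathcal R|\le o(1)(a^6R+R^3)+Ka^2Z^2+C\kappa^2Z^2R+CR^4.\tag{14}$$

*Proof.* The bound on $\mathcal E$ follows from (12) and the symmetry of $\overline P$. The bounds on $\Phi$ and $\Psi$ follow from the decay of the $\phi_i$.

In the maximum norm, $P_0$ is within $O(\beta)$ of a block diagonal matrix. Its blocks are $\frac16(\mathbf 1_v\mathbf 1_v^T+\lambda_c\chi_v\chi_v^T)$ at roots, and $\frac16\mathbf 1_v\mathbf 1_v^T$ elsewhere. Their eigenvalues are $1$, $\lambda_c$ and $0$. By Assumption 2.1, the corresponding linearization has $m+2$ zero eigenvalues, and the rest of its spectrum is stable.

Since there are only two types of blocks, its resolvent is uniformly bounded on a small circle about zero, and on a fixed contour around the stable spectrum in the left half-plane. For small $\beta$, the Neumann series gives the same bounds for $L_0$. The spectral projection of $L_0$ inside the circle has rank $m+2$. We already know $m+2$ right and left null vectors, so this projection is $\Pi$. Integration over the other contour proves (3).

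By (12), the linear term in (4) is $\hat J\xi+O(Ka^{13/2}R)$. In the quadratic term, only the marked sites contribute to $\Phi^*(\Phi\xi)^2$. They contribute $\kappa^3\zeta_\pm^2$ to the respective detectors. The factor $(\Phi^*\Phi)^{-1}$ adds an error $Ka^2Z^2$.

In the cubic term, replace $\chi_v^2$ by $\mathbf 1_v$ at the marked sites. This changes $\mathcal C$ by $O(\kappa^2Z^2R)$, and at unmarked sites the two vectors are already equal. After the replacement, $Y_2$ is constant on each site, and is obtained by inverting
$$I\otimes A_1+(E-I)\otimes B.$$
The entries of the inverse decay like $(C\beta)^d$ in the distance $d$ between sites, and $\phi_i$ decays at the same rate from its root.

The neighborhoods of radius $H-1$ of the roots are disjoint. They carry identical copies of $E$ and $\phi_i$, and the other $\phi_j$ vanish on them. Hence the $i$th cubic term is $-c'\xi_i^3+o(1)R^3$, with the same $c'$ for all $i$. Keeping only the root and the first term of the Neumann series gives $c'=c+O(\beta)$.

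Finally, $\rho^2R+\rho R^2\le o(1)(a^6R+R^3)$, because $2a^3R^2\le a^6R+R^3$. ∎

### D. From a Small Perturbation to a Pattern

*Proof of Theorem 3.1.* We follow the solution through four stages.

*Linear growth.* By (3), the Jacobian of the quotient network has an invariant subspace on which $Y=O(\rho|\xi|)$. It acts there as $\hat J+o(1)a^6$. All other modes of the full network are stable.

Since $a^6/\gamma=o(1)$, the symmetric matrix $a^{-6}\hat J$ has two large negative eigenvalues. Its other eigenvalues are within $o(1)$ of those of $J$, and its leading eigenvector is within $o(1)$ of $(\mathbf e,0,0)$. Thus the full Jacobian $L$ has a simple positive eigenvalue that exceeds the real parts of all the others.

Let $\Xi$ lie outside the complementary invariant hyperplane. For a large fixed $t_0$, the vector $e^{t_0L}\Xi$ is as nearly parallel to the leading eigenvector as we wish. The solution from $\epsilon\Xi$ is $O_{t_0,\Xi}(\epsilon)$ up to time $t_0$, and then equals $\epsilon e^{t_0L}\Xi+O_{t_0,\Xi}(\epsilon^2)$.

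Restart time at $t_0$. For small $\epsilon$, we may assume that $R(0)$ and $|X^\perp(0)|_2/R(0)$ are arbitrarily small. We may also assume that $Y(0)=O(\rho R(0))$, and that the direction of $\xi(0)$ is within $o(1)$ of $\pm(\mathbf e,0,0)$. By (11), Lemmas 4.1 and 7.2 apply as long as $R$ is below a small constant.

*Computation.* Let $K_0$ bound the norm of $a^{-6}\hat J$ with its two entries $-\gamma a^{-6}$ removed. Choose $K_2$ with $c'K_2^2\ge K_0+9$, and then a sufficiently large $K_1$. These numbers are $2^{\operatorname{poly}(s)}$ and do not depend on $H$.

Consider the period during which $Z\le K_1a^{9/2}$ and $R\le3a^3/\sqrt{c'}$. By (14), we have $|\mathcal R|\le o(1)a^6R$ there. We claim that $Z\le o(1)R$ as well. Until $Z$ first reaches $\gamma/(2q')$,
$$\tfrac d{dt}|\zeta_\pm|\le-\tfrac\gamma2|\zeta_\pm|+Ka^6R,$$
so $Z\le Z(0)+Ka^{3/2}R=o(1)R$. After that time, $Z$ can grow by at most a factor $K$ within the period, and $R$ cannot decrease. This proves the claim.

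Consequently, $u=\sqrt{c'}a^{-3}(\xi_1,\dots,\xi_m)$ satisfies (8) in the time variable $a^6t$. By Lemma 6.2, $|u|\le2$, so the period can end only when $Z=K_1a^{9/2}$. The variables $z_\pm=2q'\zeta_\pm/\gamma$ obey
$$\tfrac2\gamma\dot z_\pm=z_\pm^2-2z_\pm\pm\sqrt{c/c'}\,f^Tu+o(1).\tag{15}$$
For small $\beta$, the factor $\sqrt{c/c'}$ is within $0.01$ of one. Since $|f^Tu|\le2$, we always have $z_\pm\ge-1$.

If (2) is not accepting, then $|f^Tu|\le0.8$, and the interval $[-1,1]$ is invariant for (15). The period never ends, and $|X|\le Ca^3$ for all time. Taking $H\ge s$ gives (H), since $N$ is polynomial in $s$.

If (2) is accepting, suppose that the period never ends. On an interval of length $a^{-6}$, one detector then has $\pm f^Tu\ge1.2$, and so $\dot z_\pm\ge\gamma/20$. Its total increase is at least $a^{-3/2}/K$, a contradiction. Hence $\zeta=\max(\zeta_+,\zeta_-)$ reaches $K_1a^{9/2}$.

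*Amplification.* Put $\zeta_*=q'/c'$ and $S=K_2a^3+\zeta$. We claim that, until $\zeta=\zeta_*/2$,
$$\dot\zeta\ge q'\zeta^2/4,\qquad Z=\zeta,\qquad R\le S,\tag{16}$$
where the derivative of the maximum is taken from the right.

While (16) holds, we have $\zeta\ge K_1a^{9/2}$. Thus $a^6S+S^3\le K\zeta^2$ and $S^4\le o(1)\zeta^2+8\zeta^4$. Since $\kappa$ is small, (14) gives
$$|\mathcal R|\le\big(o(1)+C\kappa^2\zeta_*+C\zeta_*^2\big)\zeta^2\le q'\zeta^2/8.$$
For large $K_1$, we also have $\gamma\zeta+K_0a^6S<q'\zeta^2/8$. Since $q'\zeta^2-c'\zeta^3\ge q'\zeta^2/2$, the first inequality in (16) holds strictly.

A detector at $-\zeta$ has positive derivative, so $Z=\zeta$ persists. Any other coordinate with $|\xi_i|=S$ satisfies
$$\tfrac d{dt}|\xi_i|\le K_0a^6S-c'S^3+|\mathcal R|\le|\mathcal R|<\dot S.$$
This proves the claim. Hence one detector reaches $\zeta_*/2$ in finite time.

*Persistence.* Consider the set where $|\xi|\le2\zeta_*$ and this detector is at least $\zeta_*/2$. While $R\le2\zeta_*$,
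$$|\hat J\xi|+|\mathcal R|\le o(1)+C\kappa^2\zeta_*^3+C\zeta_*^4<c'\zeta_*^3/8.$$
On every face of the set, the term $q_i\xi_i^2-c'\xi_i^3$ points inward with magnitude at least $c'\zeta_*^3/8$. The solution therefore stays in the set forever. For large $H_0$, the set lies within the range of validity of Lemma 4.1 and (11).

At the root of this detector, the cells in the classes with $\chi=\pm1$ have
$$\ell^Tx=\pm(1+O(\beta))\zeta_{\rm det}+O(\zeta_*^2)+o(1),$$
where $\zeta_{\rm det}\ge\zeta_*/2$ is its amplitude. Classes of opposite signs are adjacent by (10). Since $\zeta_*$ is bounded below by a positive constant depending only on $F$, we obtain (P) with $\delta$ equal to one quarter of that constant. ∎

## VIII. Conclusions

We have shown that, for a fixed cell with a generic supercritical patterning instability, the contact graph alone can encode any polynomial-space computation. Spectral and partition conditions can certify that particular patterns exist and are stable. Unless P = PSPACE, they cannot be completed to an efficient method that predicts whether a pattern will form. With weighted contacts, the difficulty persists under disturbances of fixed size.

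The results concern the worst case. The graphs are specially constructed and are not planar. The contrast $\delta$ does not depend on the network, but it may be small, and in Theorem 3.1 it is guaranteed only on a bounded set of cells. We prove that the relevant fates become permanent, and do not prove convergence of the whole network to a steady state. It remains open whether prediction is equally hard on planar contact graphs, and what can be predicted for typical graphs.

## References

[1] A. M. Turing, "The chemical basis of morphogenesis," *Phil. Trans. R. Soc. B*, vol. 237, 1952.

[2] J. R. Collier, N. A. M. Monk, P. K. Maini, and J. H. Lewis, "Pattern formation by lateral inhibition with feedback: a mathematical model of Delta–Notch intercellular signalling," *J. Theor. Biol.*, vol. 183, 1996.

[3] M. Arcak, "A broad dynamical model for pattern formation by lateral inhibition," arXiv:1201.1477.

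[4] A. S. Rufino Ferreira and M. Arcak, "A graph partitioning approach to predict patterns in lateral inhibition systems," arXiv:1212.1740.

[5] J. W. Moore, T. C. Dale, and T. E. Woolley, "Algebraic framework for determining laminar pattern bifurcations by lateral-inhibition in 2D and 3D bilayer geometries," arXiv:2104.12142.

[6] A. L. Krause et al., "Turing instabilities are not enough to ensure pattern formation," arXiv:2308.15311.

[7] E. Tonello and H. Siebert, "Boolean analysis of lateral inhibition," arXiv:1904.02544.

[8] J. Šíma and P. Orponen, "Continuous-time symmetric Hopfield nets are computationally universal," *Neural Computation*, vol. 15, 2003.

[9] E. Goles, F. Fogelman-Soulié, and D. Pellegrin, "Decreasing energy functions as a tool for studying threshold networks," *Discrete Appl. Math.*, vol. 12, 1985.

[10] E. Goles, P. Montealegre, V. Salo, and I. Törmä, "PSPACE-completeness of majority automata networks," arXiv:1501.03992.

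[11] "Turing's equations are Turing universal," arXiv:2612.19500.

[12] E. Goto, "The parametron, a digital computing element which utilizes parametric oscillation," *Proc. IRE*, vol. 47, 1959.

[13] I. Bezáková, A. Galanis, L. A. Goldberg, and D. Štefankovič, "Inapproximability of the independent set polynomial in the complex plane," arXiv:1711.00282.

[14] B. Jiang, S. He, Z. Li, and S. Zhang, "Moments tensors, Hilbert's identity, and k-wise uncorrelated random variables," *Math. Oper. Res.*, vol. 39, 2014.

[15] N. Alon, L. Babai, and A. Itai, "A fast and simple randomized parallel algorithm for the maximal independent set problem," *J. Algorithms*, vol. 7, 1986.
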